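\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On the Voisin and co-radical filtrations of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification.} 14C15, 14C25, 14J42, 14J28}
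\thanks{\emph{Key words and phrases.} Zero-cycles, constant cycle subvarieties, K3 surfaces, moduli of stable objects, generalized Kummer varieties, cubic fourfolds}

\begin{abstract}
We give a short proof of Vial's theorem that Voisin's filtration on zero-cycles equals the co-radical filtration for Hilbert schemes and moduli spaces of stable objects on K3 surfaces, for generalized Kummer varieties, and for Fano varieties of lines on smooth cubic fourfolds. The proof uses no motives and none of the earlier computations of Voisin's filtration. The first three cases are reduced to one lemma of symplectic linear algebra, and the fourth to a calculation on a ruled surface. Along the way we reprove O'Grady's conjecture and a theorem of Li and Zhang without wall-crossing or Fourier--Mukai transforms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety with a point $o$. For $j\geq 1$, the diagonal embedding $X\hookrightarrow X^j$ followed by the correspondence $(\Delta_X-X\times o)^{\times j}$ induces a linear map
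$$\rho_j:\CH_0(X)\to\CH_0(X^j),\qquad [x]\mapsto([x]-[o])^{\times j},$$
on Chow groups with rational coefficients. The \emph{co-radical filtration} of Vial~\cite{Vial}, found independently in another form in~\cite{BFMS}, is
$$R_k\CH_0(X):=\ker\rho_{k+1}\qquad(k\geq0).$$
It is ascending, because $\rho_{j+1}=(\rho_2\times\mathrm{id})\circ\rho_j$. If $X$ is hyper-K\"ahler of dimension $2n$, there is a second filtration, due to Voisin~\cite{Voi16}. The set $O_x$ of points rationally equivalent to $x$ is a countable union of closed subvarieties, whose largest dimension is denoted $\dim O_x$, and one sets
$$S_k(X):=\{x\in X\mid \dim O_x\geq n-k\},\qquad S_k\CH_0(X):=\langle\,[x]\mid x\in S_k(X)\,\rangle.$$

\subsection{Main result}
Our purpose is to give a direct proof of the main theorem of~\cite{Vial}.

\begin{mainthm}[Vial]\label{T:main}
Let $X$ be a hyper-K\"ahler variety of one of the following kinds:
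\begin{enumerate}[(i)]
\item the Hilbert scheme $\mathrm{Hilb}^n(S)$ of a K3 surface $S$;
\item a moduli space $\mathrm{M}_\sigma(v)$ of stable objects on a K3 surface, with $v$ primitive and $\sigma$ generic;
\item the generalized Kummer variety $K_n(A)$ of an abelian surface $A$;
\item the Fano variety $F(Y)$ of lines on a smooth cubic fourfold $Y$.
\end{enumerate}
For a suitable point $o\in X$, we have $S_k\CH_0(X)=R_k\CH_0(X)$ for all $k\geq0$. In particular, for every $x\in X$,
$$[x]\in S_k\CH_0(X)\iff([x]-[o])^{\times(k+1)}=0\ \text{ in }\CH_0(X^{k+1}).$$
\end{mainthm}

\subsection{The strategy of proof}
To each point $x\in X$ we attach a cycle $\tau(x)$, on a K3 surface or on the cubic fourfold, and we show that $[x]$ is a polynomial in $\tau(x)$. The main task is then to prove
$$\dim O_x\geq n-k\ \Longrightarrow\ \tau(x)^{\times(k+1)}=0.$$

In cases (i)--(iii) we turn an $(n-k)$-dimensional subvariety of $O_x$ into an isotropic subvariety $W\subseteq S^N$ of dimension at least $N-k$, where $S$ is a K3 surface. Linear algebra shows that $W$ has a point with $N-k$ coordinates on rational curves. It follows that $\tau(x)$ is a sum of $k$ cycles of square zero. For $\mathrm M_\sigma(v)$, we construct $W$ by taking syzygies, which replace any complex by a vector bundle with the same $\Ext^1$, and then passing to degeneracy loci. For $K_n(A)$, we construct $W$ by diagonalizing a quadratic form. In case (iv) only curves and surfaces in $O_x$ have to be considered, and we treat them by hand.

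\subsection{Relation to earlier work}
The proof in~\cite{Vial} constructs a strict grading on the birational motive of $X$, viewed as a co-algebra object. It then identifies the associated filtration with $S_\bullet$ by appealing to a separate theory in each case: \cite{Voi15,Voi16} for (i); \cite{OG,SYZ} and Li--Zhang~\cite{LZ} for (ii); Lin~\cite{Lin} for (iii); and \cite{SV,Voi16} for (iv). See~\cite{MV,Maz} for extensions built on that approach, and \cite{CLZ,MPP} for related filtrations attached to abelian surfaces.

We use none of these comparison results, and we take only definitions from~\cite{Vial}. Apart from textbook material, our inputs are the following. Each is stated where it is needed.
\begin{itemize}
\item For (i)--(iii), the basic properties of the Beauville--Voisin class~\cite{BV}.
\item For (i) and (ii), the criterion of Marian--Zhao~\cite{MZ} for two points to be rationally equivalent.
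\item For (iii), the classical theorems of Bloch~\cite{Bloch} and Brian\c con~\cite{Bri}.
\item For (iv), Voisin's quadratic relation~\cite{Voi08}, the existence of a constant cycle surface and of a uniruled divisor, and the Bloch--Srinivas theorem~\cite{BS}.
\end{itemize}

Several ideas are borrowed. Proposition~\ref{P:criterion} is a concrete substitute for Vial's strict gradings. Proposition~\ref{P:isotropic} is a weighted form of \cite[Thm.~2.1]{Voi15}; our proof replaces Voisin's induction, and the density of constant cycle curves, by a variant of Arnold's lemma on coordinate Lagrangian planes~\cite[\S41]{Arnold}. The incidence variety in Proposition~\ref{P:K3} comes from~\cite{OG,SYZ}. The degeneracy loci of \S\ref{S:moduli} were used by Voisin~\cite{Voi15} for simple bundles, and in families by Li--Zhang~\cite{LZ}. These authors reach stable bundles through Fourier--Mukai transforms. We observe instead that simplicity is unnecessary, so that the familiar kernel of the evaluation map suffices. Hypothesis (H1) below is known for $K_n(A)$ by~\cite{MV}, and Lemma~\ref{L:triangle} is essentially \cite[Prop.~2.7]{SY}; we include short proofs of both.

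\subsection{Organization of the paper}
In \S\ref{S:criterion} we give a criterion for the equality $S_\bullet=R_\bullet$, and in \S\ref{S:K3} we adapt it to cycles on K3 surfaces. Cases (i) and (ii) are proved in \S\ref{S:moduli}, case (iii) in \S\ref{S:kummer}, and case (iv) in \S\ref{S:fano}.

\subsection{Notation and conventions}
Varieties are defined over $\C$. Chow groups have rational coefficients. By Roitman's theorem~\cite{Roi}, this does not affect rational equivalence of zero-cycles on a K3 surface or a hyper-K\"ahler variety. A closed subvariety of $X$ is a \emph{constant cycle subvariety} if all its points have the same class in $\CH_0(X)$.

We use the following standard facts about a correspondence $\gamma$ between smooth projective varieties $X$ and $V$; see \cite[Ch.~10]{Voi03}.
\begin{enumerate}
\item[(N1)] The level sets of $x\mapsto\gamma_*[x]$ are countable unions of closed subsets. Hence this function is constant on an irreducible closed subset $W$ as soon as it takes countably many values on a dense open subset of $W$.
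\item[(N2)] (Mumford, Bloch--Srinivas.) If $\gamma_*[x]\in\CH_0(V)$ is independent of $x$, then $\gamma^*$ kills holomorphic forms of positive degree. If $\HH^0(X,K_X)\neq0$, then $\CH_0(X)$ is not spanned by the points of a proper closed subset.
\end{enumerate}

\section{A criterion for the equality of the two filtrations}\label{S:criterion}

In this section we isolate the formal part of the argument.

\begin{prop}\label{P:criterion}
Let $X$ be a hyper-K\"ahler variety of dimension $2n$ with a point $o$, and let $V$ be a smooth projective variety. Let
$$\gamma:\CH_0(X)\to\CH_r(V)\quad\text{and}\quad\mu_j:\CH_{jr}(V^j)\to\CH_0(X)\quad(1\leq j\leq n)$$
be induced by correspondences, and put $\tau(x):=\gamma([x]-[o])$. Assume that:
\begin{enumerate}[(a)]
\item $[x]=[o]+\sum_{j=1}^n\mu_j(\tau(x)^{\times j})$ for all $x\in X$;
\item $\tau(x)^{\times(k+1)}=0$ for all $0\leq k\leq n$ and all $x\in S_k(X)$;
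\item $o\in S_0(X)$, and $\mu_j(\tau(x)^{\times j})\in S_j\CH_0(X)$ for all $j$ and all $x\in X$.
\end{enumerate}
Then $S_k\CH_0(X)=R_k\CH_0(X)$ for all $k\geq0$.
\end{prop}

\begin{proof}
Since $S_n\CH_0(X)=\CH_0(X)$, we may assume $k\leq n$. Let $x\in S_k(X)$. By (a),
$$([x]-[o])^{\times(k+1)}=\sum_{j_0,\dots,j_k\geq1}(\mu_{j_0}\times\cdots\times\mu_{j_k})\big(\tau(x)^{\times(j_0+\cdots+j_k)}\big),$$
and every term vanishes by (b). Thus $S_k\CH_0(X)\subseteq R_k\CH_0(X)$.

Conversely, put $\pi_j:=\mu_j\circ\gamma^{\times j}\circ\rho_j$, so that $\pi_j[x]=\mu_j(\tau(x)^{\times j})$. By (a) and linearity, every $z\in\CH_0(X)$ satisfies
$$z=\deg(z)\,[o]+\pi_1(z)+\cdots+\pi_n(z).$$
If $z\in R_k\CH_0(X)$, then $\rho_j(z)=0$, and so $\pi_j(z)=0$, for all $j>k$. The remaining terms lie in $S_k\CH_0(X)$ by (c).
\end{proof}

\section{Zero-cycles on K3 surfaces}\label{S:K3}

In this section $S$ is a projective K3 surface. We recall the following from~\cite{BV} and \cite[Ch.~13]{Huy}. All points on rational curves of $S$ have the same class $[o_S]$, and the product of two divisors is a multiple of $[o_S]$. There is an ample effective divisor $C$ whose components are rational curves. Every point of $S$ lies on an irreducible curve of geometric genus at most $1$. We fix $C$, and we take $o_S\in C$.

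\subsection{Elementary cycles}
We call $a_y:=[y]-[o_S]$, for $y\in S$, an \emph{elementary cycle}, and we write $\Sigma_k\subseteq\CH_0(S)$ for the set of sums of $k$ elementary cycles. The sets $\{0\}=\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ form the degree-zero part of O'Grady's filtration~\cite{OG}. The next lemma is well known.

\begin{lem}\label{L:elementary}
An elementary cycle $a$ satisfies $a\times a=0$, and all its rational multiples are elementary. Hence $\Q\cdot\Sigma_k=\Sigma_k$, and $\alpha^{\times(k+1)}=0$ for all $\alpha\in\Sigma_k$.
\end{lem}

\begin{proof}
We may assume $a\neq0$. Then $a$ is the push-forward of a cycle $[y]-[e]$ on an elliptic curve $E\to S$, whose origin $e$ we choose above a point of $C$. Since $E$ is a divisible group, every rational multiple of $[y]-[e]$ has the form $[y']-[e]$.

The cycle $([y]-[e])^{\times2}$ is symmetric, so it vanishes if its image in $\CH_0(E^{(2)})$ does. The sum map $E^{(2)}\to E$ is a $\PP^1$-bundle, and it sends this image to $[2y]-2[y]+[e]=0$. Finally, each term in the expansion of $(a_1+\cdots+a_k)^{\times(k+1)}$ contains a repeated factor.
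\end{proof}

\subsection{Isotropic subvarieties of $S^N$}

\begin{lem}\label{L:arnold}
Let $(V_i,\omega_i)$, $1\leq i\leq N$, be two-dimensional symplectic vector spaces, and let $T\subseteq\bigoplus V_i$ be isotropic for $\bigoplus\omega_i$. There exist $I\subseteq\{1,\dots,N\}$ and linear forms $\lambda_i\in V_i^\vee$, $i\in I$, whose restrictions to $T$ form a basis of $T^\vee$.
\end{lem}

\begin{proof}
Choose $I$ and $(\lambda_i)_{i\in I}$ with linearly independent restrictions to $T$, and with $|I|$ maximal. Let $u=(u_i)\in T$ be killed by all the $\lambda_i$. We must show that $u=0$.

For $i\notin I$ we have $u_i=0$, since otherwise we could add a form on $V_i$ not vanishing at $u_i$. For $i\in I$ we have $\omega_i(u_i,-)=b_i\lambda_i$ for some scalar $b_i$, because $\lambda_i(u_i)=0$ and $\dim V_i=2$. As $T$ is isotropic, $\sum b_i\lambda_i$ vanishes on $T$. So all the $b_i$ are zero, and $u=0$.
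\end{proof}

\begin{prop}\label{P:isotropic}
Let $W\subseteq S^N$ be an irreducible closed subvariety of dimension $e$, and let $w_1,\dots,w_N$ be non-zero rational numbers. Suppose that $\sum w_ia_{y_i}$ takes a constant value $\alpha$ as $y$ runs through a dense open subset of $W$. Then $e\leq N$ and $\alpha\in\Sigma_{N-e}$.
\end{prop}

\begin{proof}
By (N1), the value is $\alpha$ on all of $W$. Let $\omega$ be the symplectic form of $S$ and let $z$ be a smooth point of $W$. By (N2), applied to a resolution of $W$, the space $T_zW$ is isotropic for $\sum w_i\,\mathrm{pr}_i^*\omega$. Let $I$ and $\lambda_i$ be as in Lemma~\ref{L:arnold}, so that $|I|=e$.

Take $m$ such that $mC$ is very ample. For $i\in I$, choose $C_i\in|mC|$ smooth at $z_i$ with tangent line $\ker\lambda_i$. The $e$ divisors $\mathrm{pr}_i^{-1}(C_i)$ cut $W$ transversally at $z$. Now the set of tuples $(C_i')\in|mC|^I$ such that $W$ meets $\bigcap\mathrm{pr}_i^{-1}(C_i')$ is Zariski closed. By the implicit function theorem, it contains a Euclidean neighbourhood of $(C_i)$. It is therefore all of $|mC|^I$.

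Taking $C_i'=mC$, we find $y\in W$ with $y_i\in C$ for all $i\in I$. Then $\alpha=\sum_{i\notin I}w_ia_{y_i}$, which lies in $\Sigma_{N-e}$ by Lemma~\ref{L:elementary}.
\end{proof}

\subsection{Hyper-K\"ahler varieties governed by a K3 surface}

\begin{prop}\label{P:K3}
Let $X$ be a hyper-K\"ahler variety of dimension $2n$. Let $\gamma:\CH_0(X)\to\CH_0(S)$ be induced by a correspondence, and put $\tau(x):=\gamma[x]$. Assume that:
\begin{enumerate}
\item[(H1)] if $\tau(x)=\tau(x')$, then $[x]=[x']$;
\item[(H2)] if $0\leq k\leq n$ and $x\in S_k(X)$, then $\tau(x)\in\Sigma_k$.
\end{enumerate}
Then the conclusion of Theorem~\ref{T:main} holds for $X$, and the converse of \textup{(H2)} holds as well.
\end{prop}

\begin{proof}
\emph{Step 1: a correspondence from $S^n$ to $X$.} The set of pairs $(x,y)\in X\times S^n$ with $\tau(x)=\sum a_{y_i}$ is a countable union of closed subvarieties by (N1). It surjects onto $X$ by (H2) for $k=n$, so one of these subvarieties dominates $X$. Cutting it with hyperplanes and resolving singularities, we obtain a smooth irreducible projective variety $\Gamma$ of dimension $2n$, with morphisms $p:\Gamma\to X$ and $q:\Gamma\to S^n$, such that $p$ is surjective and
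$$\tau(p(t))=\textstyle\sum_i a_{q(t)_i}\qquad\text{for all }t\in\Gamma.$$

The map $q$ is also surjective. Otherwise some closed subset $\Gamma'\subsetneq\Gamma$ would have the same image as $\Gamma$ under $q$. By (H1), the points of $p(\Gamma')\subsetneq X$ would then span $\CH_0(X)$, contradicting (N2).

Put $\mu:=\frac{1}{\deg q}\,p_*q^*:\CH_0(S^n)\to\CH_0(X)$. The cycle $q^*[y]$ has degree $\deg q$ and is supported on $q^{-1}(y)$. So (H1) gives
\begin{equation}\label{E:mu}
\mu[y]=[x]\qquad\text{whenever }\tau(x)=\textstyle\sum a_{y_i}.
\end{equation}
Such an $x$ exists for every $y$. In particular $\mu$ is invariant under permutations of the factors of $S^n$, and we may choose $o\in X$ with $\tau(o)=0$.

\smallskip
\emph{Step 2: the converse of \textup{(H2)}.} Embed $X$ in a projective space and let $mC$ be very ample. Consider data consisting of a point $y\in S^k$, curves $C_{k+1},\dots,C_n\in|mC|$, and hyperplanes $H_1,\dots,H_{n-k}$. The condition
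$$q^{-1}(\{y\}\times C_{k+1}\times\cdots\times C_n)\cap p^{-1}(H_1\cap\cdots\cap H_{n-k})\neq\varnothing$$
is Zariski closed. Take a point of $\Gamma$ at which $p$ and $q$ are both \'etale. We can choose the data so that the intersection passes through this point and is transverse there. As in the proof of Proposition~\ref{P:isotropic}, the condition therefore holds for all data.

Hence, for every $y\in S^k$, the closed set $p(q^{-1}(\{y\}\times C^{n-k}))$ meets the intersection of any $n-k$ hyperplanes, and so has dimension at least $n-k$. On this set $\tau$ is equal to $a_{y_1}+\cdots+a_{y_k}$. By (H1), every $x$ with $\tau(x)\in\Sigma_k$ lies in $S_k(X)$.

\smallskip
\emph{Step 3: the conditions of Proposition~\ref{P:criterion}.} Define $\mu_j(z):=\frac{1}{j!}\,\mu(z\times[o_S]^{\times(n-j)})$ for $z\in\CH_0(S^j)$. Let $x\in X$, and write $\tau(x)=a_1+\cdots+a_n$ with the $a_i$ elementary. By \eqref{E:mu} and the symmetry of $\mu$,
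$$[x]=\mu\big(([o_S]+a_1)\times\cdots\times([o_S]+a_n)\big)=[o]+\sum_{j=1}^n\ \sum_{i_1<\cdots<i_j}j!\,\mu_j(a_{i_1}\times\cdots\times a_{i_j}).$$
Since $a_i\times a_i=0$, the inner sum equals $\mu_j(\tau(x)^{\times j})$. This is (a). Condition (b) follows from (H2) and Lemma~\ref{L:elementary}. By \eqref{E:mu}, the image of $\mu_j$ is spanned by classes of points $x$ with $\tau(x)\in\Sigma_j$. So (c) follows from Step~2.
\end{proof}

\section{Moduli spaces of objects on K3 surfaces}\label{S:moduli}

In this section we prove cases (i) and (ii). For an object $E$ of the bounded derived category $D^b(S)$, put
$$\tau(E):=\ch_2(E)-\deg(\ch_2(E))\,[o_S]\in\CH_0(S).$$
This is additive on distinguished triangles and vanishes on $\cO_S$. It is unchanged by tensoring with a line bundle, since products of divisors are multiples of $[o_S]$. For a reduced finite subscheme $\xi$, we have $\tau(I_\xi)=-\sum_{y\in\xi}a_y$.

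\subsection{Syzygies}

\begin{lem}\label{L:syzygy}
Let $E\in D^b(S)$ satisfy $\HH^1(S,E)=\HH^2(S,E)=0$. Put $V:=\HH^0(S,E)$, and complete the evaluation map to a distinguished triangle
$$K\xrightarrow{\ u\ }V\otimes\cO_S\xrightarrow{\ \mathrm{ev}\ }E\longrightarrow K[1].$$
Then $K$ determines $E$ up to isomorphism, $\Ext^1(K,K)\cong\Ext^1(E,E)$, and $\tau(K)=-\tau(E)$.
\end{lem}

\begin{proof}
By Serre duality, $\Hom(E,\cO_S)=\Ext^1(E,\cO_S)=0$. So $u$ induces an isomorphism $V^\vee\cong\Hom(K,\cO_S)$, and $E$ is the cone of the canonical map $K\to\Hom(K,\cO_S)^\vee\otimes\cO_S$.

Next, $\HH^1(S,K)=0$, because $\mathrm{ev}$ is bijective on $\HH^0$ and $\HH^1(S,\cO_S)=0$. Hence $\Ext^1(K,\cO_S)=0$. Applying $\Hom(-,E)$ and $\Hom(K,-)$ to the triangle gives exact sequences
\begin{gather*}
\Hom(V\otimes\cO_S,E)\to\Hom(K,E)\to\Ext^1(E,E)\to0,\\
\Hom(K,V\otimes\cO_S)\to\Hom(K,E)\to\Ext^1(K,K)\to0.
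\end{gather*}
In both sequences the first term is $\End(V)$ and the first map is $f\mapsto\mathrm{ev}\circ f\circ u$. The two cokernels are therefore the same. The last assertion follows from additivity.
\end{proof}

\subsection{Families with constant second Chern class}
The following result involves no stability condition.

\begin{thm}\label{T:family}
Let $Z$ be an irreducible variety of dimension $d$, and let $\cE$ be a perfect complex on $Z\times S$ with non-zero fibres $E_z\in D^b(S)$. Assume that:
\begin{enumerate}[(a)]
\item each isomorphism class occurs for only finitely many $z\in Z$;
\item $\dim\Ext^1(E_z,E_z)\leq2n$ for all $z$;
\item $\alpha:=\tau(E_z)$ is independent of $z$.
\end{enumerate}
Then $d\leq n$ and $\alpha\in\Sigma_{n-d}$.
\end{thm}

\begin{proof}
We are free to shrink $Z$, which we take to be smooth and affine. We are also free to shift $\cE$ and to tensor it with a line bundle on $S$, since $\Sigma_{n-d}=-\Sigma_{n-d}$.

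\smallskip
\emph{Step 1: reduction to vector bundles.} Represent $\cE$ by a complex of vector bundles $A^{-b}\to\cdots\to A^0$, and suppose $b\geq1$. After a sufficiently ample twist, all the $A^i_z$ are globally generated and have no higher cohomology. The cohomology of $E_z$ is then computed by the complex $\HH^0(S,A_z^\bullet)$. It vanishes in positive degrees, and $\HH^0(S,E_z)$ is the cokernel of $\HH^0(S,A^{-1}_z)\to\HH^0(S,A^0_z)$.

After shrinking $Z$, there is a finite-dimensional space $V$ of sections of $A^0$ that maps isomorphically onto this cokernel for every $z$. Since $A^0_z$ is globally generated, the map $A^{-1}\oplus(V\otimes\cO)\to A^0$ is surjective. Its kernel $B$ is thus a vector bundle. The complex
$$A^{-b}\to\cdots\to A^{-2}\to B,\qquad\text{with $B$ in degree $0$},$$
is shorter than $A^\bullet$. Its fibre at $z$ is the object $K$ that Lemma~\ref{L:syzygy} associates with $E_z$. By that lemma it satisfies the hypotheses of the theorem, with $-\alpha$ in place of $\alpha$. By induction, we may assume that $\cE$ is a vector bundle, say of rank $r\geq1$.

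\smallskip
\emph{Step 2: degeneracy loci.} Twisting and shrinking again, we may assume that every $E_z$ is globally generated with no higher cohomology, and that $t:=\dim\Hom(E_z,E_z)$ is constant. The line bundle $L:=\det E_z$ and the integers $N:=\deg c_2(E_z)$ and $\chi:=\dim\HH^0(S,E_z)$ do not depend on $z$.

Let $G$ be the variety of pairs $(z,U)$, where $U\subseteq\HH^0(S,E_z)$ has dimension $r-1$ and the map $U\otimes\cO_S\to E_z$ degenerates along a reduced finite scheme $\xi$. By Bertini's theorem, $G$ is a dense open subset of a Grassmann bundle over $Z$, so
$$\dim G=d+(r-1)(\chi-r+1).$$
Each point of $G$ gives an exact sequence
\begin{equation}\label{E:degeneracy}
0\to U\otimes\cO_S\to E_z\to I_\xi\otimes L\to0.
\end{equation}
Thus $\xi$ has length $N$, and $\sum_{y\in\xi}a_y=-\alpha$. We obtain a morphism $\varphi:G\to S^{(N)}$, $(z,U)\mapsto\xi$.

Since $\Hom(E_z,\cO_S)=\Ext^1(E_z,\cO_S)=0$, the extension class of \eqref{E:degeneracy} is an isomorphism $U^\vee\cong\Ext^1(I_\xi\otimes L,\cO_S)$. In other words, \eqref{E:degeneracy} is the universal extension, and $\xi$ determines the pair $(E_z,U)$ up to isomorphism. By (a), each fibre of $\varphi$ lies in finitely many orbits of groups $\operatorname{Aut}(E_z)/\C^*$. So it has dimension at most $t-1$.

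Riemann--Roch and Serre duality give
$$\chi=2r+\tfrac12L^2-N,\qquad 2t-\dim\Ext^1(E_z,E_z)=2r^2+(r-1)L^2-2rN.$$
Therefore
$$\dim\varphi(G)\geq d+(r-1)(\chi-r+1)-(t-1)=d+N-\tfrac12\dim\Ext^1(E_z,E_z)\geq N-(n-d).$$
We conclude by applying Proposition~\ref{P:isotropic} to a component of maximal dimension of the closure of the preimage of $\varphi(G)$ in $S^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} in cases (i) and (ii)}
Case (i) is the special case of (ii) in which the objects are ideal sheaves. So let $X=\mathrm M_\sigma(v)$, of dimension $2n$, and write $E_x$ for the object corresponding to $x\in X$. Recall from~\cite{BM} that $\dim\Ext^1(E_x,E_x)=2n$ and that a universal family exists \'etale locally on $X$. Recall also that $X\times S$ carries a quasi-universal family, with fibres $E_x^{\oplus\rho}$ for some $\rho\geq1$. Its Chern character shows that $\tau(x):=\tau(E_x)$ is induced by a correspondence. We check the hypotheses of Proposition~\ref{P:K3}.

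The theorem of Marian--Zhao~\cite{MZ} states that $[x]=[x']$ in $\CH_0(X)$ if and only if $c_2(E_x)=c_2(E_{x'})$ in $\CH_0(S)$. As the Mukai vector is fixed, this gives (H1).

For (H2), let $x\in S_k(X)$ and choose a subvariety of $O_x$ of dimension $n-k$. Let $Z$ be an irreducible variety, \'etale over this subvariety, that carries a universal family. Theorem~\ref{T:family} gives $\tau(x)\in\Sigma_k$. \qed

\begin{rmk}
When $Z$ is a point, Theorem~\ref{T:family} is O'Grady's conjecture, first proved in full in~\cite{SYZ}. Moreover, Proposition~\ref{P:K3} shows that $x\in S_k(X)$ if and only if $\tau(E_x)\in\Sigma_k$. Hence the filtration of Shen--Yin--Zhao equals $S_\bullet$ and $R_\bullet$, which recovers \cite[Thm.~1.1]{LZ} and \cite[Thm.~2]{Vial}.
\end{rmk}

\section{Generalized Kummer varieties}\label{S:kummer}

In this section we prove case (iii), by applying Proposition~\ref{P:K3} to the Kummer surface $S$ of $A$.

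\subsection{A quadratic form on $A$}
Let $b:\widetilde A\to A$ be the blow-up of the $2$-torsion points, and let $\pi:\widetilde A\to S$ be the double cover. For $y\in A$, put $\kappa(y):=\pi_*b^*[y]-[o_S]$. This is the elementary cycle $a_{\pi(\tilde y)}$, for any lift $\tilde y$ of $y$. We have
$$\kappa(-y)=\kappa(y),\qquad\kappa(0)=0,\qquad b_*\pi^*\kappa(y)=[y]+[-y]-2[0].$$

Bloch's theorem~\cite{Bloch} states that the Pontryagin product of any three zero-cycles of degree zero on $A$ vanishes. It follows that $\beta(x,y):=\frac12([x]-[0])*([y]-[0])$ is bi-additive, and that $\lambda(y):=[y]-[0]-\beta(y,y)$ is additive. Since $\kappa$ is even, $\kappa(y)=\pi_*b^*\beta(y,y)$. Thus $\kappa$ is a quadratic form on the group $A$, and
\begin{equation}\label{E:bloch}
[y]=[0]+\lambda(y)+\tfrac12\,b_*\pi^*\kappa(y).
\end{equation}

\subsection{Proof of Theorem~\ref{T:main} in case (iii)}
A point $\xi\in X=K_n(A)$ has an associated cycle $x_0+\cdots+x_n$, whose sum in $A$ is zero. Put $\tau(\xi):=\sum\kappa(x_i)$. Via the universal subscheme, this is induced by a correspondence. We use Brian\c con's theorem~\cite{Bri}: the fibre of the Hilbert--Chow morphism over a cycle $\sum m_ix_i$, with distinct $x_i$, is an irreducible rational variety of dimension $\sum(m_i-1)$.

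\smallskip
\emph{Proof of \textup{(H1)}.} By \eqref{E:bloch} and $\sum\lambda(x_i)=0$, the cycle $\tau(\xi)$ determines $z:=\sum[x_i]\in\CH_0(A)$. In turn, $z$ determines
$$z':=\sum_{s\in\mathfrak S_{n+1}}[(x_{s(1)},\dots,x_{s(n)})]\in\CH_0(A^n),$$
where $\mathfrak S_{n+1}$ permutes $\{0,\dots,n\}$. Indeed, by inclusion--exclusion, $z'$ is a universal linear combination of the push-forwards of the cycles $z^{\times j}$ along the partial diagonals $A^j\to A^n$.

Let $\nu$ be the closure of the graph of the rational map
$$A^n\dashrightarrow X,\qquad(y_1,\dots,y_n)\mapsto\{-\textstyle\sum y_i,\,y_1,\dots,y_n\}.$$
Then $\nu_*$ sends each term of $z'$ to a cycle of degree one supported on the Hilbert--Chow fibre through $\xi$. This fibre is rational, so $\nu_*z'=(n+1)!\,[\xi]$. Hence $\tau(\xi)$ determines $[\xi]$.

\smallskip
\emph{Proof of \textup{(H2)}.} Let $Z\subseteq O_\xi$ be irreducible of dimension $n-k$. On a dense open subset of $Z$, the associated cycles have the form $\sum_{i=0}^sm_ix_i$, with fixed multiplicities $m_i$ and distinct $x_i$. The corresponding Hilbert--Chow fibres have dimension $n-s$. So there is an irreducible locally closed subset
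$$Z'\subseteq B:=\{x\in A^{s+1}\mid\textstyle\sum m_ix_i=0\},\qquad\dim Z'\geq s-k,$$
on which $\sum m_i\kappa(x_i)=\tau(\xi)$.

Equip $\Q^{s+1}$ with the positive definite form $\langle u,u\rangle=\sum m_iu_i^2$. Choose an orthogonal basis $e_1,\dots,e_s\in\Z^{s+1}$ of the hyperplane $\sum m_iu_i=0$. The homomorphism
$$f:A^s\to B,\qquad f(y)_i=\textstyle\sum_je_{j,i}\,y_j,$$
has finite kernel. Since $\dim B=2s$, its image has finite index, say $t$. If $x\in Z'$ and $f(y)=tx$, then, as $\kappa$ is quadratic and the $e_j$ are orthogonal,
$$t^2\,\tau(\xi)=\sum_im_i\,\kappa(f(y)_i)=\sum_j\langle e_j,e_j\rangle\,\kappa(y_j).$$
These points $y$ form a constructible subset of $A^s$ of dimension at least $s-k$. Take its preimage in $\widetilde A^s$, and then the image of that under the finite map $\widetilde A^s\to S^s$. The closure of the resulting set has a component $W$ of dimension at least $s-k$. Proposition~\ref{P:isotropic}, applied to $W$ with weights $w_j=\langle e_j,e_j\rangle/t^2$, gives $\tau(\xi)\in\Sigma_k$. \qed

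\section{Fano varieties of lines on cubic fourfolds}\label{S:fano}

In this section we prove case (iv). Let $i:Y\hookrightarrow\PP^5$ be a smooth cubic fourfold with hyperplane class $h$, and let $F=F(Y)$. Let $\cU$ be the tautological rank-two bundle on $F$, and put $g:=c_1(\cU^\vee)$ and $c:=c_2(\cU^\vee)$. The universal line has projections $p$ to $F$ and $q$ to $Y$, and on it we have
\begin{equation}\label{E:groth}
h^2-gh+c=0.
\end{equation}
Put $\Psi:=q_*p^*$ and $\Phi:=p_*q^*$. For $l\in F$, we write
$$\langle l\rangle:=\Psi[l]\in\CH_1(Y),\qquad\theta:=\tfrac13h^3,\qquad\tau(l):=\langle l\rangle-\theta.$$
Since $i^*i_*$ is multiplication by $3h$, we have
\begin{equation}\label{E:h}
h\cdot T=\deg(T)\,\theta\quad\text{for all }T\in\CH_2(Y),\qquad h\cdot\langle l\rangle=\tfrac13h^4=:\mathrm{pt}.
\end{equation}

We use three known facts.
\begin{enumerate}
\item[(F1)] There exist $\alpha\in\Q^*$, $\beta\in\CH^2(F)$ and $z\in\CH_0(F)$ such that, for all $l\in F$,
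$$\Phi\langle l\rangle\cdot\Phi\langle l\rangle=\alpha\,[l]+\beta\cdot\Phi\langle l\rangle+z.$$
This is the restriction to $\{l\}\times F$ of Voisin's quadratic relation for the incidence correspondence \cite[Prop.~3.3]{Voi08}; see also \cite[\S17]{SV}.
\item[(F2)] $F$ contains a constant cycle surface $Z_0$, and an ample effective divisor $D$ each of whose points lies on a rational curve. For very general $Y$, take for $Z_0$ the rational surface in the proof of \cite[Lem.~3.2]{Voi08}. Take for $D$ any uniruled divisor (\cite[Prop.~4.4]{Voi16}, \cite[\S1.1]{SY}); its class is a positive multiple of $g$, since $F$ has Picard rank one. The stated properties persist under specialization to any smooth $Y$.
\item[(F3)] The cycle class map $\CH_2(Y)\to\HH^4(Y,\Q)$ is injective~\cite{BS}. In particular $\CH_2(Y)$ is countable.
\end{enumerate}

\subsection{Constant cycle surfaces}

\begin{lem}\label{L:surface}
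If $l$ lies on an irreducible constant cycle surface $Z\subseteq F$, then $\tau(l)=0$.
\end{lem}

\begin{proof}
As $\deg\tau(l)=0$, it suffices to show that $\langle l\rangle\in\Q\theta$. Let $m:=\deg(c\cdot Z)$. This is the number of lines of $Z$ contained in a general hyperplane. By \eqref{E:groth} and \eqref{E:h},
$$m\,\langle l\rangle=\Psi(c\cdot Z)=h\cdot\big(\Psi(g\cdot Z)-h\cdot\Psi(Z)\big)\in\Q\theta.$$
This settles the case $m\neq0$.

Suppose $m=0$. The hyperplanes containing some line of $Z$ then form an irreducible variety $W\subseteq(\PP^5)^\vee$ of dimension at most $4$. It is the image of a $\PP^3$-bundle over $Z$. So infinitely many of these distinct linear spaces $\PP^3$ pass through a general point of $W$. They all lie in the embedded tangent space at that point, and their union has dimension $4$. Hence $W$ is a hyperplane, which means that all lines of $Z$ pass through one point $y\in Y$.

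Let $T\subseteq Y$ be the cone swept out by the lines of some curve in $Z$. A general hyperplane through $y$ cuts $T$ along lines of $Z$. So $\deg(T)\langle l\rangle=h\cdot T\in\Q\theta$.
\end{proof}

\subsection{The uniruled divisor}

\begin{lem}\label{L:square}
If $l\in D$, then $\tau(l)\times\tau(l)=0$ in $\CH_2(Y\times Y)$.
\end{lem}

\begin{proof}
Let $f:\PP^1\to F$ be a non-constant morphism whose image contains $l$, and put $m:=\deg f^*g>0$. Let $P\subseteq\PP^1\times Y$ be the corresponding ruled surface, and let $T\in\CH_2(Y)$ be its push-forward. Then $\deg T=m$ by \eqref{E:groth}. The projective bundle formula gives
$$[P]=[\PP^1]\times\langle l\rangle+[0]\times T.$$
The threefold $Q:=P\times_{\PP^1}P\subseteq\PP^1\times Y\times Y$ is the transverse intersection of the two pull-backs of $P$. Its push-forward to $Y\times Y$ is therefore $T\times\langle l\rangle+\langle l\rangle\times T$.

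Let $h_1,h_2$ be the two hyperplane classes on $Q$. The diagonal $P\subseteq Q$ is the zero locus of $\cO(-h_1)\to f^*\cU\to f^*\cU/\cO(-h_2)$, so it has class $h_1+h_2-g$. On $Q$, the class $g$ is $m$ times the fibre $l\times l$. Pushing forward to $Y\times Y$, and writing $\delta$ for the diagonal embedding of $Y$, we get
$$m\,\langle l\rangle\times\langle l\rangle=(h_1+h_2)\cdot\big(T\times\langle l\rangle+\langle l\rangle\times T\big)-\delta_*T.$$
By \eqref{E:h}, this can be rewritten as
$$m\,\tau(l)\times\tau(l)=m\,\theta\times\theta+T\times\mathrm{pt}+\mathrm{pt}\times T-\delta_*T.$$

Thus $\tau(l)\times\tau(l)$ depends only on $T$. By (F3), it takes countably many values on $D$. The function $l\mapsto\tau(l)\times\tau(l)$ is induced by a correspondence, so by (N1) it is constant on each component of $D$. Being ample, $D$ is connected and meets $Z_0$. Since $\tau$ vanishes on $Z_0$ by Lemma~\ref{L:surface}, the function is zero on $D$.
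\end{proof}

\begin{lem}\label{L:triangle}
For every $l\in F$, there exist $l_1,l_2\in D$ with $\tau(l)=-\tau(l_1)-\tau(l_2)$.
\end{lem}

\begin{proof}
If $l$ lies in a plane contained in $Y$, then $\tau(l)=0$ by \eqref{E:h}, and we take $l_1=l_2\in D\cap Z_0$.

Otherwise, each plane $\Pi\supset l$ cuts $Y$ along $l$ and a residual conic. These planes form a $\PP^3$, and the conic is singular exactly on the zero locus of a discriminant form. So there is an irreducible projective surface $B$ of triples $(\Pi,l_1,l_2)$ with $\Pi\cdot Y=l+l_1+l_2$, finite over its image in $\PP^3$.

The planes whose residual conic contains $l$ form a linear space of dimension at most one. Indeed, write $l=\{x_2=\cdots=x_5=0\}$ and $Y=\{\sum_{j=2}^5x_jQ_j=0\}$. These planes correspond to the linear relations among the four quadrics $Q_j|_l$, which have no common zero because $Y$ is smooth.

Hence $l_1\neq l$ and $l_2\neq l$ at a general point of $B$, and then either line determines $\Pi$. Both projections $B\to F$ are thus generically finite onto their images. The two pull-backs of $D$ are nef and big, so their intersection number is positive by the Hodge index theorem. Some triple therefore has $l_1,l_2\in D$, and $\langle l\rangle+\langle l_1\rangle+\langle l_2\rangle=h^3=3\theta$.
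\end{proof}

\subsection{Proof of Theorem~\ref{T:main} in case (iv)}
Take $o\in Z_0$. By Lemma~\ref{L:surface} we have $\langle o\rangle=\theta$, so $\tau(l)=\Psi([l]-[o])$. We check the conditions of Proposition~\ref{P:criterion}, with $V=Y$ and $\gamma=\Psi$.

(a) Subtracting the relation (F1) for $o$ from the relation for $l$ gives
$$\alpha\,([l]-[o])=(2\Phi(\theta)-\beta)\cdot\Phi(\tau(l))+\Phi(\tau(l))\cdot\Phi(\tau(l)).$$
We take for $\alpha\mu_1$ the map $\Phi$ followed by multiplication by $2\Phi(\theta)-\beta$. We take for $\alpha\mu_2$ the map $\Phi\times\Phi$ followed by restriction to the diagonal of $F\times F$.

(b) The case $k=0$ is Lemma~\ref{L:surface}. If $l\in S_1(F)$, then $O_l$ contains a projective curve, which meets the ample divisor $D$. So $\tau(l)^{\times2}=0$ by Lemma~\ref{L:square}. For arbitrary $l$, Lemmas~\ref{L:square} and~\ref{L:triangle} give $\tau(l)^{\times3}=0$.

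(c) We have $o\in S_0(F)$, and there is nothing to prove for $j=2$. For $l'\in D$, condition (a) and Lemma~\ref{L:square} give $\mu_1(\tau(l'))=[l']-[o]$. With $l_1,l_2$ as in Lemma~\ref{L:triangle}, we get
$$\mu_1(\tau(l))=2[o]-[l_1]-[l_2].$$
This lies in $S_1\CH_0(F)$, because $l_1$ and $l_2$ lie on rational curves. \qed

\end{document}
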